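# Sharp Radius of Convergence and Global Well-Posedness for the Painlevé Expansions of the Korteweg–de Vries Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant, the smallest radius of convergence that a Painlevé expansion of the Korteweg–de Vries equation can have for given sup norms of its arbitrary functions. For large and for small data we find its exact asymptotics. We also prove an upper bound for the radius of every expansion, show that this bound is sharp, and compute the radius from finitely many coefficients with an explicit error. Finally, we show that the singular Cauchy problem is well-posed on the whole complex $x$-plane, and that singular data and regular Cauchy data determine each other continuously.

## §1 Introduction

Let $\mathcal S$ be a holomorphic curve $x=\psi(t)$ and put $X=x-\psi(t)$. The Korteweg–de Vries (KdV) equation
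$$w_t=w_{xxx}+ww_x \tag{1.1}$$
has formal solutions with a pole on $\mathcal S$,
$$w=\sum_{n\ge0}u_n(t)X^{n-2},\qquad u_0=-12,\quad u_1=u_3=0,\quad u_2=-\psi',\quad u_5=\psi''/6, \tag{1.2}$$
in which $u_4$ and $u_6$ are free. These are the Painlevé expansions of Weiss, Tabor and Carnevale [14]. Their convergence near $\mathcal S$ follows from the work of Joshi and Petersen [5] and of Kichenassamy and Littman [9]; see also [10].

**Definition.** As in [6], the *WTC data* are the holomorphic functions $\psi,u_4,u_6$. We write $R(t)\in(0,\infty]$ for the radius of convergence in $X$ of (1.2) at time $t$.

Two earlier results are closest to ours. The first is quantitative and local.

**Theorem 1.1 (Joshi and Srinivasan [6]).** *Let the WTC data be holomorphic near the disc $|t|\le2\rho$ and bounded there by $M\ge1$. Then*
$$R(t)\ge\frac{\min\{1,\rho\}}{10M}\qquad(|t|\le\rho).\tag{1.3}$$

They deduced that $X^2w$ depends continuously on the data in a small polydisc. They also asked how WTC data are related to regular Cauchy data elsewhere. The second result is qualitative and global.

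**Theorem 1.2 (Domrin [1, 2]).** *A holomorphic solution of (1.1) in a bidisc $\{|x-x_0|<b\}\times U$ extends meromorphically to $\mathbb C\times U$.*

Thus WTC data on a domain $\Omega$ define a meromorphic solution on $\mathbb C\times\Omega$. Domrin later showed that it has a tau function entire in $x$ [3]. These results do not estimate the distance from $\mathcal S$ to the next pole. To our knowledge, (1.3) is the best explicit lower bound in the literature, and no upper bound has been given.

Put $p_n=-u_n/12$ for $n\ge4$, and $Q(n)=(n+1)(n-4)(n-6)$. Substituting (1.2) into (1.1), one finds that the terms containing $\psi'$ cancel and
$$p_n=\Phi_n(p):=\frac{p_{n-3}'}{Q(n)}+\frac{6}{(n+1)(n-6)}\sum_{l=4}^{n-4}p_lp_{n-l}\qquad(n\ge7).\tag{1.4}$$
So $R(t)$ depends only on $u_4,u_5,u_6$, which can be prescribed freely on a disc. The recursion is invariant under the scaling $p_n(t)\mapsto\mu^np_n(\mu^3t)$, which divides the radius of convergence by $\mu$ and the radius of the time disc by $\mu^3$. Below, $k$ ranges over $4,5,6$, and $C,c$ denote positive absolute constants.

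For $a=(a_4,a_5,a_6)\ne0$ with $a_k\ge0$, let $\mathcal R(a,\rho)$ be the infimum of $R(0)$ over all data holomorphic in $|t|<\rho$ with $|u_k|\le a_k$. Put
$$\lambda=\min_k a_k^{-1/k},\qquad \epsilon=\max_k a_k\rho^{k/3}.$$
For the constant data $u_k=-a_k$, the function $P=X^{-2}+\sum p_nX^{n-2}$ solves
$$P''=6P^2-\tfrac12a_5X-\tfrac56a_4 .$$
This is a rescaled first Painlevé equation, or Weierstrass's equation if $a_5=0$. Let $R_{\rm I}(a)$ be the distance from $0$ to the nearest other pole of $P$.

**Theorem A (The Optimal Lower Bound).**

1. *For all $a$ and $\rho$,* $\ \min\{\rho^{1/3},\lambda\}\le\mathcal R(a,\rho)\le R_{\rm I}(a)\le4\lambda$.
2. *As $\epsilon\to\infty$,* $\ \mathcal R(a,\rho)/R_{\rm I}(a)\to1$.
3. *As $\epsilon\to0$, with $L=\log(1/\epsilon)$,*
$$\mathcal R(a,\rho)=3\rho^{1/3}\Bigl(\frac L2\Bigr)^{2/3}\Bigl(1+O\Bigl(\frac{\log L}{L}\Bigr)\Bigr).$$

*Both limits are uniform in $a$ and $\rho$. Under the hypotheses of Theorem 1.1,*
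$$R(t)\ge\tfrac34\min\{M^{-1/4},(\rho^2/M)^{1/5}\}\qquad(|t|\le\rho),\tag{1.5}$$
*and for every $M\ge1$ and $\rho>0$ this fails for some data if $\frac34$ is replaced by $6$.*

The bound (1.5) exceeds (1.3) for all $M$ and $\rho$, and its exponents cannot be improved. The next theorem goes in the opposite direction and applies to every solution.

**Theorem B (The Optimal Upper Bound).** *If the data are holomorphic in $|t|<\rho$ and $R(t)\ge R$ there, then*
$$|u_n(0)|R^n\le2700\,n\,(n+R^3/\rho)\qquad(n\ge4).\tag{1.6}$$
*Conversely, for all $R,\rho>0$ there are such data with $|u_k(0)|R^k\ge c(1+R^3/\rho)$ for $k=4,5,6$.*

In particular,
$$\inf_{|t|<\rho}R(t)\le C\max\bigl\{|u_k(0)|^{-1/k},\ (\rho|u_k(0)|)^{-1/(k-3)}\bigr\}.$$
It follows that $R(t)$ is infinite on an open set only for the solutions $w=-12(x-x_0-vt)^{-2}-v$.

To compute the radius of a given expansion on the disc $|t|<\rho$, we use the scale-invariant quantities
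$$\|f\|_n=\sup_{|t|<\rho}(\rho-|t|)^{n/3}|f(t)|,\qquad \kappa=\inf_{|t|<\rho}\frac{R(t)}{(\rho-|t|)^{1/3}} .$$

**Theorem C (The Radius From Finitely Many Coefficients).** *Suppose that $\|p_k\|_k<\infty$ for $k=4,5,6$. For $N\ge6$ let $r_N$ be the positive root of*
$$r^3+\sum_{n=4}^N\|p_n\|_nr^n=\frac{(N-5)^2}{30},$$
*and put $h_N=1200\,(N^{-2/3}+r_N^{3/2}/N)$. Then $r_N\le\kappa$. If $h_N\le1$, then also $\kappa\le e^{h_N}r_N$.*

Thus $O(1+\kappa^{3/2})$ coefficients determine $\kappa$ within a factor $e$, whatever the data.

**Theorem D (Global Well-Posedness).** *Let $w$ be the solution with given WTC data on a domain $\Omega$, and let $\mathcal P\subset\mathbb C\times\Omega$ be its polar set.*

1. *Suppose the WTC data of solutions $w_j$ converge to those of $w$ locally uniformly in $\Omega$. Then $w_j\to w$ uniformly on every compact subset of $(\mathbb C\times\Omega)\setminus\mathcal P$. Moreover $R_j(t_j)\to R(t_0)$ whenever $t_j\to t_0\in\Omega$.*
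2. *Let $(x_0,t_0)\in(\mathbb C\times\Omega)\setminus\mathcal P$. Suppose the Cauchy data $(w_j,\partial_xw_j,\partial_x^2w_j)|_{x=x_0}$ of solutions $w_j$ converge to those of $w$ uniformly on a disc about $t_0$. Then there is a disc $V$ about $t_0$ such that, for large $j$, $w_j$ continues to a solution with WTC data on $V$. These data converge uniformly on $V$ to those of $w$.*
3. *Let $\Omega=\{|t|<\rho\}$, let $s\le\kappa$ be positive and finite, and let $r=\theta s$ with $0<\theta<1$. Put $\Lambda=\exp(C_\theta(1+s^{3/2}))$, where $C_\theta$ depends only on $\theta$. For any second set of data,*
$$\delta:=\sum_{k=4}^6\|\tilde p_k-p_k\|_kr^k\le\Lambda^{-1}\quad\Longrightarrow\quad\sum_{n\ge4}\|\tilde p_n-p_n\|_nr^n\le\Lambda\delta .$$
*The exponent $3/2$ cannot be lowered.*

Parts 1 and 2 answer the question of [6], locally in $t$ and at any distance from $\mathcal S$. They are the only statements whose proofs use Theorem 1.2. Kichenassamy obtained correspondences of this kind for nonlinear wave equations; see [8].

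Several of our tools are borrowed. Majorizing the recursion is the method of [6], and the weighted norms are Nagumo's [12]. The absorption argument of §3 is modelled on the Keller–Osserman estimates for elliptic equations [7, 13]. The exchange of $x$-jets for $t$-jets, also used in §3, is familiar from control theory [11].

Theorems A, B, C and D are proved in §§2, 3, 4 and 5 respectively.

## §2 Proof of Theorem A — The Lower Bound

Besides $\|f\|_n$ we use the norm $[f]_n$. It is the least $A$ such that the Taylor coefficients of $f$ at $0$ are dominated in modulus by those of $A(\rho-t)^{-n/3}$. Clearly $\|f\|_n\le[f]_n$. For $n\ge3$ the Taylor coefficients of $(1-t)^{-n/3}$ are at least $1$, so Cauchy's estimate gives $[f]_n\le\rho^{n/3}\sup|f|$.

Let $|\cdot|_n$ denote either norm. Then
$$|fg|_{l+n}\le|f|_l\,|g|_n,\qquad |f'|_n\le\frac{\gamma n}3|f|_{n-3}\quad(n>3),\tag{2.1}$$
with $\gamma=1$ for $[\cdot]$ and $\gamma=e$ for $\|\cdot\|$. For $[\cdot]$, differentiate the majorant. For $\|\cdot\|$, apply Cauchy's estimate on the circle of radius $3(\rho-|t|)/n$ about $t$.

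Fix $r>0$ and put $\xi_n=|p_n|_nr^n$. By (1.4) and (2.1),
$$\xi_n\le\frac{\gamma r^3\xi_{n-3}}{3(n-6)^2}+\frac6{(n+1)(n-6)}\sum_{l=4}^{n-4}\xi_l\xi_{n-l}\qquad(n\ge7).\tag{2.2}$$
If $\sum\xi_n<\infty$, then
$$g(X,t)=\sum_{n\ge4}p_n(t)X^n$$
converges uniformly for $|X|\le r(\rho-|t|)^{1/3}$. In that case $\kappa\ge r$ and $R(0)\ge r\rho^{1/3}$.

We need three lemmas. The first shows that the beginning of the series controls its tail.

**Lemma 2.1.** *Let $N\ge6$, and let the numbers $\xi_n\ge0$ $(n\ge2)$ satisfy*
$$\xi_n\le(n-6)^{-2}\Bigl(r^3\xi_{n-3}+6\sum_{l=2}^{n-2}\xi_l\xi_{n-l}\Bigr)\qquad(n>N).\tag{2.3}$$
*Put $S_n=\sum_{l\le n}\xi_l$. If $r^3+S_N\le(N-5)^2/30$, then $S_n\le2S_N$ for all $n$.*

*Proof.* Summing (2.3) gives, for $n>N$,
$$S_n\le S_N+(N-5)^{-2}(r^3+6S_{n-1})S_{n-1}.$$
If $S_{n-1}\le2S_N$, then $r^3+6S_{n-1}\le\frac25(N-5)^2$, and so $S_n\le\frac95S_N$. The lemma follows by induction. ∎

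Since $\gamma<3$, inequality (2.2) implies (2.3), with $\xi_2=\xi_3=0$. The second lemma compares the true coefficients with approximate ones.

**Lemma 2.2.** *Let $q_n$ $(n\ge4)$ be holomorphic in $|t|<\rho$. Put $E_n=p_n-q_n$ for $n\le6$ and $E_n=\Phi_n(q)-q_n$ for $n\ge7$. Let*
$$A=\sum|q_n|_nr^n,\qquad \delta=\sum|E_n|_nr^n .$$
*Suppose that a positive integer $N$ satisfies*
$$\tfrac\gamma3r^3+12A+6\le N^2-N,\qquad N^5e^{2N/3}\delta\le1 .$$
*Then $\sum|p_n-q_n|_nr^n\le N^5e^{2N/3}\delta$.*

*Proof.* Put $y_n=|p_n-q_n|_nr^n$, $\alpha_n=|q_n|_nr^n$ and $\delta_n=|E_n|_nr^n$. Then $y_n=\delta_n$ for $n\le6$. For $n\ge7$ we have $p_n-q_n=E_n+\Phi_n(p)-\Phi_n(q)$, so
$$y_n\le\delta_n+(n-6)^{-2}\Bigl(\tfrac\gamma3r^3y_{n-3}+6\sum_{l=4}^{n-4}(2\alpha_l+y_l)y_{n-l}\Bigr).\tag{2.4}$$
Introduce the weights
$$\omega_n=\prod_{l=1}^n\min\Bigl\{1,\frac{\max(1,l-6)}N\Bigr\}^{2/3}.$$
They are nonincreasing, and
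$$1\ge\omega_n\ge N^{-4}(N!/N^N)^{2/3}\ge N^{-4}e^{-2N/3}.$$
For $n\ge7$, each of the last three factors of $\omega_n$ is at most $((n-6)/N)^{2/3}$. Hence
$$(n-6)^{-2}\omega_n\le N^{-2}\omega_m\qquad(m\le n-3).$$
Let $W_n=\sum_{l\le n}\omega_ly_l$ and $Y_n=\sum_{l\le n}y_l$.

**Claim.** $W_n\le N\delta$ and $Y_n\le N^5e^{2N/3}\delta$ for all $n$.

The second inequality follows from the first and the lower bound for $\omega_n$. The first holds for $n\le6$. If both hold for $n-1$, then $Y_{n-1}\le1$. Multiplying (2.4) by the weights and summing, we get
$$W_n\le\delta+N^{-2}\bigl(\tfrac\gamma3r^3+12A+6Y_{n-1}\bigr)W_{n-1}\le\delta+(1-N^{-1})N\delta=N\delta .$$
This proves the claim and the lemma. ∎

The third lemma supplies the extremal examples.

**Lemma 2.3.** *If $p_4,p_5,p_6$ have nonnegative Taylor coefficients at $0$, then so does every $p_n$, and $p_n(0)R(0)^n\le\frac43n^2$ whenever $p_n(0)>0$.*

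*Proof.* Nonnegativity is clear from (1.4). Fix $n$ and put $y_j=p_{jn}(0)/n^2$. Dropping nonnegative terms in (1.4) gives
$$y_j\ge\frac6{j^2}\sum_{l=1}^{j-1}y_ly_{j-l}\qquad(j\ge2).$$
Since $6\sum_l l(j-l)=j^3-j\ge\frac34j^3$, induction yields $y_j\ge\frac43j(\frac34y_1)^j$. Therefore $\frac34y_1R(0)^n\le1$. ∎

**Proof of Theorem A.** We use the norm $[\cdot]$, so $\gamma=1$. If $r=b\rho^{-1/3}$, then $\xi_k\le a_kb^k/12$.

*Part 1.* Take $b=\min\{\rho^{1/3},\lambda\}$. Then $r\le1$ and $S_6\le\frac14$. The sum in (2.2) is empty for $n=7$, and its coefficient is at most $\frac13$ for $n\ge8$. Hence
$$S_n\le\tfrac14+\tfrac13S_{n-1}+\tfrac13S_{n-1}^2 .$$
By induction $S_n\le\frac12$, so $R(0)\ge b$. In particular $g$ is always holomorphic near $X=0$.

The constant data $u_k=-a_k$ show that $\mathcal R\le R_{\rm I}(a)$. For these data Lemma 2.3 gives
$$a_kR_{\rm I}(a)^k\le16k^2\le4^k,\tag{2.5}$$
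so $R_{\rm I}(a)\le4\lambda$.

*Part 2.* Fix $0<\theta<1$ and take $b=\theta R_{\rm I}(a)$. For $\epsilon\ge1$ we have $r\le4\lambda\rho^{-1/3}\le4\epsilon^{-1/6}$.

Define $\bar\xi_k=a_kb^k/12$, and define $\bar\xi_n$ for $n\ge7$ by equality in (2.2). Then $\xi_n\le\bar\xi_n$. Each $\bar\xi_n$ is a fixed polynomial in $r^3,\bar\xi_4,\bar\xi_5,\bar\xi_6$, and the last three variables are bounded, by (2.5).

When $r^3$ is set equal to $0$, this polynomial becomes $b^n$ times the $n$th coefficient for the constant data. By Lemma 2.3 that value is at most $\frac43n^2\theta^n$. Choose $N\ge6$, depending only on $\theta$, with
$$1+\tfrac43\sum_n n^2\theta^n\le(N-5)^2/30 .$$
The hypothesis of Lemma 2.1 then holds once $\epsilon$ exceeds a constant depending only on $\theta$. For such $\epsilon$ we obtain $\mathcal R\ge\theta R_{\rm I}(a)$.

*Part 3.* By scaling we may take $\rho=1$, so that $\epsilon=\max a_k$.

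For the lower bound, apply Lemma 2.2 with $q=0$ and $r^3=3(N-1)^2$, where $N\ge7$. The first hypothesis holds, and $\delta\le\frac14\epsilon r^6\le3\epsilon N^4$. So the second holds if $3N^9e^{2N/3}\epsilon\le1$. The largest such $N$ is $\frac32L-O(\log L)$. Hence
$$R(0)\ge r=3(L/2)^{2/3}\bigl(1-O(\log L/L)\bigr).$$

For the upper bound, choose $k$ with $a_k=\epsilon$. Put $m=\lceil L/2\rceil$ and $n=k+3m$. Take $u_k=-\epsilon t^m$, and let the other two of $u_4,u_5,u_6$ vanish. Keep only the linear term of (1.4) and use $Q(l)\le l(l-1)(l-2)$. This gives
$$p_n(0)\ge\frac\epsilon{12}\,\frac{m!\,k!}{n!}\ge\frac{\epsilon\,m!}{n!}.$$
Now $n!\le n^6(3m)!\le n^627^m(m!)^3$, while $m!\le em(m/e)^m$ and $\epsilon^{-1}\le e^{2m}$. So Lemma 2.3 gives $R(0)^n\le Cm^{10}(27m^2)^m$. Since $n\ge3m$,
$$R(0)\le3m^{2/3}\bigl(1+O(\log m/m)\bigr).$$

*The bound (1.5).* Let $|t_0|\le\rho$. On the disc $|t-t_0|<\rho/2$ we have $|u_4|,|u_6|\le M$, and Cauchy's estimate gives $|u_5|\le4M/(3\rho^2)$. By Part 1,
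$$R(t_0)\ge\min\bigl\{(\rho/2)^{1/3},\ M^{-1/4},\ (3\rho^2/4M)^{1/5}\bigr\}.$$
This implies (1.5), because $\min\{M^{-1/4},(\rho^2/M)^{1/5}\}\le\min\{1,\rho^{2/5}\}\le\rho^{1/3}$.

Finally, take $\psi=-Mt^2/(4\rho^2)$, $u_4=-M$ and $u_6=0$. Then $u_5=-M/(12\rho^2)$, and (2.5) gives
$$R(t)\le\min\{4M^{-1/4},(4800\rho^2/M)^{1/5}\}.$$
Since $4800<6^5$, the proof is complete. ∎

## §3 Proof of Theorem B — The Upper Bound

The main step is a bound for $g$ that depends only on its domain of convergence. Put
$$F(r)=\sup\bigl\{|g(X,t)|:\ |t|<\rho,\ |X|\le r(\rho-|t|)^{1/3}\bigr\}.$$
Cauchy's estimate gives $\|p_n\|_nr^n\le F(r)$.

**Lemma 3.1.** *Let $s\le\kappa$ be positive and finite, and let $0<h\le1$. Then*
$$F(se^{-h})\le16\,(5h^{-2}+s^3h^{-1}),\tag{3.1}$$
$$\sum_{n\ge4}\|p_n\|_n(se^{-h})^n\le640\,h^{-3}+64\,s^3h^{-2}.\tag{3.2}$$

*Proof.* We use Hartogs's lemma [4, §2.2]: a function holomorphic near $\{0\}\times U$, whose power series in $X$ has radius at least $b$ for each $t\in U$, is holomorphic in $\{|X|<b\}\times U$. Applied on small discs $U$, it shows that $g$ is holomorphic for $|X|<s(\rho-|t|)^{1/3}$.

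It suffices to prove (3.1) with $\rho$ replaced by an arbitrary $\rho'<\rho$, and then let $\rho'\to\rho$. We may therefore assume that $F(s)<\infty$.

Let $D=X\partial_X$. Multiply (1.4) by $(n+1)(n-6)X^n$ and sum over $n\ge7$. The result is
$$6g^2=(D^2-5D-6)g+10p_4X^4+6p_5X^5-X^3\int_0^1g_t(\sigma X,t)\,\frac{d\sigma}{\sigma^2}.\tag{3.3}$$
The right side is linear in $g$ and the left side is quadratic.

**Claim.** If $0<\eta\le1$ and $re^\eta\le s$, then $F(r)^2\le(5\eta^{-2}+r^3\eta^{-1})F(re^\eta)$.

Write $F^+=F(re^\eta)$ and $d=\rho-|t|$, and let $|X|\le rd^{1/3}$. Cauchy's estimate for $z\mapsto g(Xe^z,t)$ on $|z|\le\eta$ gives
$$|Dg|\le F^+/\eta,\qquad |D^2g|\le2F^+/\eta^2 .$$
Each of $|g|$, $|p_4X^4|$ and $|p_5X^5|$ is at most $F^+$. So the terms on the right of (3.3) other than the integral contribute at most $29F^+/\eta^2$.

If $|t'-t|\le(1-e^{-3\eta})d$, then $rd^{1/3}\le re^\eta(\rho-|t'|)^{1/3}$. Since $1-e^{-3\eta}\ge\eta/2$, Cauchy's estimate in $t$ gives $|g_t(Y,t)|\le2F^+/(\eta d)$ for $|Y|\le|X|$. The function $g_t$ vanishes to fourth order at $Y=0$, so Schwarz's lemma gives
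$$|g_t(\sigma X,t)|\le2\sigma^4F^+/(\eta d).$$
The last term of (3.3) is therefore at most $r^3F^+/\eta$. This proves the claim.

Apply the claim with $r=s_j:=s\exp(-2^{-j}h)$ and $\eta=2^{-j-1}h$. With $B=5h^{-2}+s^3h^{-1}$, it gives
$$F(s_j)^2\le4^{j+1}B\,F(s_{j+1}).$$
The numbers $F(s_j)$ are bounded. Iterating, we obtain
$$F(s_0)\le\prod_{j\ge0}(4^{j+1}B)^{2^{-j-1}}=16B,$$
which is (3.1).

For (3.2), note that $\|p_n\|_n(se^{-h})^n\le e^{-nh/2}F(se^{-h/2})$ and $\sum_{n\ge1}e^{-nh/2}\le2/h$. Now use (3.1) with $h/2$ in place of $h$. ∎

**Proof of Theorem B.** If $R(t)\ge R$ on the disc, then $s:=R\rho^{-1/3}\le\kappa$. Taking $h=1/n$ in (3.1) gives
$$|u_n(0)|R^n\le12\|p_n\|_ns^n\le192e\,(5n^2+ns^3),$$
which implies (1.6).

We turn to sharpness. When $R^3/\rho$ is bounded by an absolute constant, the constant data $u_k=R^{-k}$ suffice, by Theorem A(1) on an arbitrarily large disc.

When $R^3/\rho$ is large, we prescribe a large profile at $t=0$, truncate the resulting formal solution, and correct it by Lemma 2.2. Let $K$ be a large integer. Define $c_{n,m}$ for $n\ge4$ and $m\ge0$ by
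$$c_{k,0}=K^{2-2k/3}\quad(k=4,5,6),\qquad c_{n,0}=0\quad(n\ge7),$$
$$(m+1)c_{n,m+1}=Q(n+3)c_{n+3,m}-6(n-1)\sum_{l,\,m'}c_{l,m'}\,c_{n+3-l,\,m-m'} .\tag{3.4}$$
Equation (3.4) says that the formal series $\sum_mc_{n,m}t^m$ satisfy (1.4). We call $\nu=n+3m$ the *weight* of $c_{n,m}$.

**Claim.** There is an absolute constant $B$ such that $|c_{n,m}|K^{2n/3}\le K^2B^\nu$ whenever $\nu\le K$.

Put $z_{\nu,m}=K^{2n/3-2}|c_{n,m}|$, with $z_{\nu,m}=0$ if $\nu-3m<4$. All terms of (3.4) have the same total weight $\nu=n+3m+3$. If $\nu\le K$, then $Q(n+3)\le\nu K^2$, and (3.4) gives
$$(m+1)z_{\nu,m+1}\le\nu z_{\nu,m}+6\nu\sum_{\nu',\,m'}z_{\nu',m'}\,z_{\nu-\nu',\,m-m'} .$$
By induction on $m$, for $\nu\le K$ the number $z_{\nu,m}$ is at most the coefficient of $\zeta^\nu t^m$ in the solution of
$$Z_t=\zeta\,\partial_\zeta(Z+6Z^2),\qquad Z(\zeta,0)=\zeta^4+\zeta^5+\zeta^6 .$$
This solution does not depend on $K$, and it is holomorphic near the origin by the Cauchy–Kovalevskaya theorem. Since $m\le\nu$, the claim follows.

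Now put $\beta=e^{-20}$, $\theta=\beta/B$ and $r=K^{2/3}$. Work on the disc $|t|<\theta^3$ with the norm $\|\cdot\|$. Let
$$q_n(t)=\sum_{m:\ n+3m\le K}c_{n,m}t^m,$$
and take $p_k=q_k$ as data. By the claim, each monomial of $q_n$ satisfies
$$\|c_{n,m}t^m\|_nr^n\le K^2\beta^\nu .$$
There are at most $\nu$ monomials of weight $\nu$ in all. So, in the notation of Lemma 2.2, $A\le K^2$.

In $\Phi_n(q)-q_n$, the terms of weight at most $K$ cancel by (3.4). The linear part of $\Phi_n$ preserves weight, so only quadratic terms of weight greater than $K$ remain. Hence, for large $K$,
$$\delta\le K^4\sum_{\nu>K}\nu^3\beta^\nu\le e^{-10K}.$$
Lemma 2.2 applies with $N=4K$. We have thus found data on $|t|<\theta^3$ with $\kappa\ge K^{2/3}$ and $p_k(0)=K^{2-2k/3}$.

Given $R$ and $\rho$, take $K=\lceil(R^3/\rho)^{1/2}\rceil$ and rescale these data to the disc $|t|<2\rho$. For $|t|<\rho$ we then have $R(t)\ge K^{2/3}\rho^{1/3}\ge R$. Since $K^2\le4R^3/\rho$,
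$$p_k(0)R^k=\theta^kK^2\Bigl(\frac{R^3}{2\rho K^2}\Bigr)^{k/3}\ge\Bigl(\frac\theta2\Bigr)^k\frac{R^3}\rho .$$
This completes the proof. ∎

## §4 Proof of Theorem C — Computing the Radius

By (2.2), every $\|p_n\|_n$ is finite, so $r_N$ is well defined. Lemma 2.1 with $r=r_N$ gives $\sum\|p_n\|_nr_N^n<\infty$. Hence $\kappa\ge r_N$.

Suppose that $h=h_N\le1$ and $\kappa>e^hr_N$. Apply (3.2) with $s=e^hr_N$. By the definition of $r_N$,
$$\frac{N^2}{1080}\le\frac{(N-5)^2}{30}\le r_N^3+\frac{640}{h^3}+\frac{64e^3r_N^3}{h^2}\le\frac{640}{h^3}+\frac{1290\,r_N^3}{h^2}.$$
By the definition of $h_N$, the right side is at most
$$\Bigl(\frac{640}{1200^3}+\frac{1290}{1200^2}\Bigr)N^2<\frac{N^2}{1080}.$$
This is a contradiction. ∎

## §5 Proof of Theorem D — Dependence on the Data

We first prove local stability, both at $\mathcal S$ and at regular points. For given $t_0$, $b$ and $\rho$, put
$$\Delta=\{(Y,t):\ |Y|^3/b^3+|t-t_0|/\rho<1\}.$$

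**Lemma 5.1.**

(a) *Let $g$ be holomorphic near the closed bidisc $|X|\le b$, $|t-t_0|\le\rho$. Suppose that $p_{k,j}\to p_k$ uniformly on $|t-t_0|<\rho$. Then $g_j$ is holomorphic in $\Delta$ for large $j$, and $g_j\to g$ locally uniformly there.*

(b) *Let $w$ be a holomorphic solution near the closed bidisc $|x-x_0|\le b$, $|t-t_0|\le\rho$. Suppose that Cauchy data on $x=x_0$ converge to those of $w$ uniformly on $|t-t_0|<\rho$. Then, with $Y=x-x_0$, the corresponding solutions $w_j$ are holomorphic in $\Delta$ for large $j$, and $w_j\to w$ locally uniformly there.*

*Proof.* Use the norms $\|\cdot\|_n$ centred at $t_0$, and let $r=b\rho^{-1/3}$.

(a) We have $\sum\|p_n\|_nr^n<\infty$. Choose $N\ge6$ such that $r^3+\sum\|p_n\|_nr^n<(N-5)^2/30$. By (1.4), (2.1) and induction, $\|p_{n,j}-p_n\|_n\to0$ for each $n$. So for large $j$, Lemma 2.1 bounds $\sum\|p_{n,j}\|_nr^n$ independently of $j$. The functions $g_j$ are therefore uniformly bounded in $\Delta$. Their coefficients converge, so they converge locally uniformly.

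(b) Write $w=\sum_{n\ge2}v_n(t)Y^{n-2}$. The Cauchy data are $v_2,v_3,2v_4$, and
$$(n-2)(n-3)(n-4)v_n=v_{n-3}'-\frac{n-4}2\sum_{l=2}^{n-2}v_lv_{n-l}\qquad(n\ge5).$$
By (2.1), the numbers $\|v_n\|_nr^n$ satisfy (2.3) for $n\ge7$. The argument of (a) now applies. ∎

Next we count poles. Let $w$ be a meromorphic solution on $\mathbb C\times U$. Let $\Gamma$ be a circle bounding a disc $G$, and let $V\subset U$ be a disc such that $\Gamma\times V$ misses the polar set $\mathcal P$. Then $\mathcal P\cap(G\times V)$ is a branched covering of $V$, of some finite degree $\nu\ge0$.

**Lemma 5.2.** *For every $t\in V$,*
$$\nu=-\frac1{24\pi i}\oint_\Gamma x\,w(x,t)\,dx .\tag{5.1}$$

*Proof.* Outside a discrete set of times, the covering is locally a union of $\nu$ disjoint graphs $x=\phi(t)$. Suppose that $w$ has a pole of order $m$ along one of them. The terms $w_{xxx}$ and $ww_x$ have poles of orders $m+3$ and $2m+1$, while $w_t$ has a pole of order at most $m+1$. Hence $m=2$.

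The two leading orders of (1.1) then give $w=-12(x-\phi)^{-2}+O(1)$. So each graph contributes $1$ to the right side of (5.1). The formula extends to the remaining times by continuity. ∎

In particular, if $(x_1,t_0)$ is an isolated point of $\mathcal P\cap\{t=t_0\}$, then $x_1$ is a singularity of $w(\cdot,t_0)$. For a solution given by WTC data, $\mathcal P$ contains no line $t=\text{const}$, so it meets each such line in a discrete set. Hence $R(t)$ is the distance from $\psi(t)$ to the nearest other point of $\mathcal P$ on that line.

**Proof of Theorem D.**

*Part 1.* Fix $t_0\in\Omega$ and let $H=\{x:(x,t_0)\notin\mathcal P\}$. This set is open and connected, since its complement is discrete. Let $H'$ be the set of $x\in H$ such that, in some neighbourhood of $(x,t_0)$, the $w_j$ are eventually holomorphic and converge uniformly to $w$.

The set $H'$ is open. By Lemma 5.1(a), it contains a punctured neighbourhood of $\psi(t_0)$.

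It is also closed in $H$. Indeed, let $x_1\in H$ be a limit point of $H'$, and let the disc $|x-x_1|\le2b$ lie in $H$. Choose $x_0\in H'$ with $|x_0-x_1|<b$. For small $\rho$ the hypotheses of Lemma 5.1(b) hold at $x_0$, and so $x_1\in H'$. Thus $H'=H$, which proves the first assertion.

Now let $t_j\to t_0$. Let $\Gamma\subset H$ be a circle of radius $b$ about $\psi(t_0)$; this excludes only a discrete set of radii. The integers (5.1) for $w_j$ and for $w$ agree when $j$ is large, and $\psi_j(t_j)\to\psi(t_0)$.

If $b<R(t_0)$, their common value is $1$. Then $\psi_j(t_j)$ is the only pole of $w_j(\cdot,t_j)$ inside $\Gamma$, so $\liminf R_j(t_j)\ge b$.

If $b>R(t_0)$, their common value is at least $2$. The pole at $\psi_j(t_j)$ contributes exactly $1$, so there is another singularity inside $\Gamma$, and $\limsup R_j(t_j)\le b$. Hence $R_j(t_j)\to R(t_0)$.

*Part 2.* By Lemma 5.1(b), for large $j$ the $w_j$ are holomorphic and converge to $w$ in a fixed bidisc about $(x_0,t_0)$. By Theorem 1.2 they extend meromorphically to a fixed strip $\mathbb C\times U$. The connectedness argument of Part 1, started at $x_0$, again gives $H'=H$.

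Take a circle $\Gamma$ about $\psi(t_0)$ of radius less than $R(t_0)$, and a sufficiently small disc $V$ about $t_0$. Then $w_j\to w$ uniformly on $\Gamma\times V$. By Lemma 5.2, for large $j$ the polar set of $w_j$ in $G\times V$ has degree $1$. It is therefore the graph of a holomorphic function $\psi_j$.

The Laurent series of $w_j$ along this graph is a Painlevé expansion, with data
$$\psi_j=-\frac1{48\pi i}\oint_\Gamma x^2w_j\,dx,\qquad u_{n,j}=\frac1{2\pi i}\oint_\Gamma\frac{w_j\,dx}{(x-\psi_j)^{n-1}}\quad(n=4,6).$$
The same formulas hold for $w$, so the data converge uniformly on $V$.

*Part 3.* By (3.2), the sum $A=\sum\|p_n\|_nr^n$ is at most $1+s^3$ times a constant depending only on $\theta$. Apply Lemma 2.2 to the sequence $\tilde p$, with $q=p$. Here $E_n=0$ for $n\ge7$. The first hypothesis of the lemma holds for an integer $N$ that is at most $1+s^{3/2}$ times a constant depending only on $\theta$. Hence $N^5e^{2N/3}\le\Lambda$ for a suitable $C_\theta$, and the estimate follows.

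For optimality take $p=0$, so that $s$ is arbitrary. If the statement held with an exponent $\alpha<3/2$, then $\mathcal R(a,\rho)\rho^{-1/3}$ would grow at least like a multiple of $(\log(1/\epsilon))^{1/\alpha}$ as $\epsilon\to0$. This contradicts Theorem A(3). ∎

## §6 Conclusion

The radius of convergence of a Painlevé expansion of the KdV equation is now bounded from both sides in terms of its data, and each bound is attained up to an absolute constant. For large data the smallest radius is asymptotic to the distance between neighbouring poles of a first Painlevé transcendent or an elliptic function. For small data it is governed by the time derivative in (1.4) and grows only like $(\log(1/\epsilon))^{2/3}$. The solution depends continuously on the WTC data throughout $\mathbb C\times\Omega$ away from its poles, and the radius itself is continuous in the data.

We have not tried to optimize the constants in Theorems B and C. The exact value of $\mathcal R(a,\rho)$ for intermediate $\epsilon$ remains open. Theorems A, B and C use the form of the recursion (1.4) rather than integrability, which suggests that similar estimates may hold for other equations with a quadratic nonlinearity.
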